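# A short proof of Birget's theorem on the $\mathcal R$- and $\mathcal L$-orders of the Thompson–Higman monoid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Birget proved that, over a circuit-like generating set, the $\mathcal R$-preorder of the Thompson–Higman monoid $M_{k,1}$ is $\Pi_2^{\mathsf P}$-complete and the $\mathcal L$-preorder is $\mathsf{coNP}$-complete. We give a short self-contained proof for every $k\ge2$. Both upper bounds come from a test on strings of linear length, and both lower bounds come from one partial identity map. We also determine the complexity for every way of fixing one of the two arguments.

## 1. Introduction

Fix $k\ge 2$ and let $A=\{0,\dots,k-1\}$. Write $A^*$ and $A^\omega$ for the sets of finite and infinite strings over $A$. The symbol $\bot$ means "undefined". By convention, $\bot z=\bot$ for every string $z$, and every map sends $\bot$ to $\bot$.

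A *table* of depth $d$ is a map $t\colon A^d\to A^*\cup\{\bot\}$. It acts on finite or infinite strings of length at least $d$ by
$$t(uz)=t(u)\,z\qquad(u\in A^d).$$
The *Thompson–Higman monoid* $M=M_{k,1}$ consists of the partial maps of $A^\omega$ given by tables, composed from right to left. Section 5 checks that this agrees with the definition by right ideals. We write $\mathbf 1$ for the identity and $\mathbf 0$ for the nowhere defined map.

Green's preorders are defined by
$$g\le_{\mathcal R}f\iff g=fh\text{ for some }h\in M,$$
$$g\le_{\mathcal L}f\iff g=hf\text{ for some }h\in M.$$
The associated equivalences are $\equiv_{\mathcal R}$ and $\equiv_{\mathcal L}$.

Let $\tau_i\in M$ swap the letters in positions $i$ and $i+1$, and let $\tau=\{\tau_i:i\ge1\}$. Fix any finite set $\Gamma$ such that $\Gamma\cup\tau$ generates $M$. In decision problems, elements of $M$ are given as words over this *circuit-like* generating set. As in [1], a generator in $\Gamma$ has length $1$ and $\tau_i$ has length $i+1$. Completeness refers to polynomial-time many-one reductions.

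**Theorem 1** (Birget [1, Theorems 5.10 and 6.7]). *For every $k\ge2$ and every such $\Gamma$:*

- *each of the problems $g\le_{\mathcal R}f$, $\ g\equiv_{\mathcal R}f$, $\ f\equiv_{\mathcal R}\mathbf 1$ is $\Pi_2^{\mathsf P}$-complete;*
- *each of the problems $g\le_{\mathcal L}f$, $\ g\equiv_{\mathcal L}f$, $\ f\equiv_{\mathcal L}\mathbf 1$ is $\mathsf{coNP}$-complete.*

Birget also fixes one argument $\alpha$. He gives the upper bounds in the next theorem, and completeness for certain choices of $\alpha$ [1, Theorems 5.10 and 6.7, Proposition 5.11]. We settle every $\alpha$.

**Theorem 2.** *Fix $\alpha\in M$. On input $f$, the following problems have the stated complexity.*

| | Problem | The answer is always yes if | For every other $\alpha$ |
|---|---|---|---|
| (i) | $\alpha\le_{\mathcal R}f$ | $\alpha=\mathbf 0$ | $\Pi_2^{\mathsf P}$-complete |
| (ii) | $\alpha\le_{\mathcal L}f$ | $\alpha=\mathbf 0$ | $\mathsf{coNP}$-complete |
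| (iii) | $f\le_{\mathcal R}\alpha$ | $\alpha\equiv_{\mathcal R}\mathbf 1$ | $\mathsf{coNP}$-complete |
| (iv) | $f\le_{\mathcal L}\alpha$ | $\alpha\equiv_{\mathcal L}\mathbf 1$ | $\mathsf{coNP}$-complete |

### The previous proof

The only earlier proof of Theorem 1 that I know is the one in [1]; the sequel [4] quotes the result from there. That proof has three parts.

- It characterizes $\le_{\mathcal R}$ by prefix codes and saturated subtrees (Theorem 2.1). It then turns this into a $\forall\exists$ formula with $k+4$ quantified strings (Lemma 5.6).
- It characterizes $\le_{\mathcal L}$ through a theory of prefix code congruences, their rewriting systems and their refinements (Section 3, ending in Theorem 3.32).
- It obtains hardness from separate reductions through the surjectivity and injectivity problems for circuits.

It also imports a length bound from [2] and a circuit simulation from [3].

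### What is new

Sections 2 and 3 contain the whole proof of Theorem 1, in two lemmas and one proposition.

Proposition 4 replaces both structure theorems and their translation into formulas. It reduces the two preorders to ordinary inclusions of images and kernels on explicit finite sets. The multiplier $h$ is then written down as a table. No prefix codes, trees, congruences or maximal extensions are needed. The proposition also repairs a gap in the $\mathsf{coNP}$ test of [1]; see Section 5.

For hardness we use only the partial identity on the satisfying assignments of a formula. This treats all $k$ at once, and adding unused variables gives Theorem 2.

The only outside results used are the following. For Boolean formulas over $\neg,\wedge$, tautology and unsatisfiability are $\mathsf{coNP}$-complete [8], and truth of $\forall\exists$-quantified formulas is $\Pi_2^{\mathsf P}$-complete [9, 10].

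Several ideas are borrowed, and are proved here in the form needed. Describing Green's preorders by images and kernels is classical for transformation semigroups [7], and also guides [1]. Evaluating generators on long strings, and refining a table until its outputs have equal length, appear in Birget's work [1, 2, 5]. So does simulating formulas by gates, transpositions and a partial test [1, 3, 6].

## 2. Upper bounds

We use a cancellation rule for $u,v\in A^*\cup\{\bot\}$:
$$uz=vz\ \text{ for all }z\in A^\omega\quad\Longrightarrow\quad u=v.\tag{C}$$
Indeed, if one of $u,v$ is $\bot$, so is the other. Otherwise one is a prefix of the other, say $v=us$. Then every $z$ begins with $s$, and $s$ is empty because $k\ge2$.

For a table $t$, let $\ell(t)$ be the maximum of its depth and the lengths of its output strings. Call $n$ a *bound* for a product of tables $f=t_m\cdots t_1$ if $n\ge\sum_i\ell(t_i)$. Put
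$$W=\{\bot\}\cup\{v\in A^*: n\le |v|\le 5n\}.$$

**Lemma 3.** *Let $n$ be a bound for $f$. For each finite string $u$ with $|u|\ge n$, the tables can be applied in turn to give a value $f(u)\in A^*\cup\{\bot\}$. Moreover:*

*(a) $f(uz)=f(u)z$ for every finite or infinite string $z$.*

*(b) If $f(u)\neq\bot$, then $|f(u)|$ and $|u|$ differ by at most $n$.*

*(c) Let $x\in A^\omega$ with $f(x)\ne\bot$, and let $2n\le j\le4n$. Then the length-$j$ prefix of $f(x)$ equals $f(v)$ for some prefix $v\in W$ of $x$.*

*Proof.* A table $t$ changes the length of a string by at most $\ell(t)$. So, unless $\bot$ has already appeared, the string passed to $t_i$ has length at least
$$n-\ell(t_1)-\dots-\ell(t_{i-1})\ge\ell(t_i).$$
Thus each step can be carried out, and no step touches an appended string $z$. This gives (a) and (b).

For (c), let $p$ be the length-$n$ prefix of $x$. By (a) and (b), $f(p)$ is a string of length at most $2n$. Let $v$ be $p$ followed by the next $j-|f(p)|$ letters of $x$. Then $n\le|v|\le5n$, and by (a), $f(v)$ is the required prefix. ∎

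In particular, (a) shows that $f$ is given by a table of depth $n$, so $M$ is closed under composition.

**Proposition 4.** *Let $n$ be a bound for both $f$ and $g$. Then*
$$g\le_{\mathcal R}f\iff \forall u\in A^{3n}\ \ \exists v\in W:\ \ g(u)=f(v),\tag{R}$$
$$g\le_{\mathcal L}f\iff \forall u,v\in W:\ \ \bigl[f(u)=f(v)\Rightarrow g(u)=g(v)\bigr].\tag{L}$$

*Proof of (R).* Suppose $g=fh$, and let $u\in A^{3n}$. If $g(u)=\bot$, take $v=\bot$. Otherwise $2n\le|g(u)|\le4n$ by (b), and $g(u)$ is a prefix of $g(u0^\omega)=f(h(u0^\omega))$. So (c) supplies $v$.

Conversely, choose such a $v$ for each $u\in A^{3n}$ and call it $h(u)$. Then $h$ is a table, and $fh(uz)=f(v)z=g(u)z=g(uz)$ for all $z\in A^\omega$. So $g=fh$.

*Proof of (L).* Suppose $g=hf$ and $f(u)=f(v)$. For all $z\in A^\omega$,
$$g(u)z=h(f(u)z)=h(f(v)z)=g(v)z.$$
So $g(u)=g(v)$ by (C).

Conversely, assume the right-hand side of (L). Define a table $h$ of depth $2n$ by
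$$h(f(v))=g(v)\qquad\text{whenever }v\in W\text{ and }f(v)\in A^{2n},$$
with all other entries $\bot$. The assumption makes $h$ well defined. We check that $hf(x)=g(x)$ for every $x\in A^\omega$.

- If $f(x)\ne\bot$, then by (c) we can write $x=vz$ with $v\in W$ and $f(v)\in A^{2n}$. Hence $hf(x)=h(f(v)z)=g(v)z=g(x)$.
- If $f(x)=\bot$, then the length-$n$ prefix $u$ of $x$ satisfies $f(u)=\bot=f(\bot)$. Hence $g(u)=g(\bot)=\bot$, and $g(x)=\bot=hf(x)$. ∎

**Proof of the upper bounds in Theorem 1.** Fix a table for each element of $\Gamma$. The natural table for $\tau_i$ has $\ell(\tau_i)=i+1$. So from two input words we can compute a common bound $n$ that is linear in their total length.

For $u\in W$, the values $f(u)$ and $g(u)$ are computable in polynomial time, since each generator either consults a fixed table or swaps two letters. Therefore (R) is a $\Pi_2^{\mathsf P}$ condition and (L) is a $\mathsf{coNP}$ condition. Both classes are closed under intersection, which handles $\equiv_{\mathcal R}$ and $\equiv_{\mathcal L}$. ∎

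## 3. Lower bounds

Read the letter $0$ as false and every other letter as true. Let $F$ be a formula over $\neg,\wedge$ in variables $X_1,X_2,\dots$. After renumbering the variables, we may assume that indices are written in unary. For a sufficiently long string $x$, let $F(x)$ be the truth value of $F$ when $X_i$ is read from the $i$th letter of $x$. Let $F^{+j}$ be $F$ with every index increased by $j$.

Fix words over $\Gamma\cup\tau$ for the following five elements of $M$. Here $a,b\in A$, and $\neg a$ and $a\wedge b$ take values in $\{0,1\}$.
$$\mathrm{dup}(az)=aaz,\qquad \mathrm{not}(az)=(\neg a)z,\qquad \mathrm{and}(abz)=(a\wedge b)z,$$
$$\mathrm{pop}(az)=z,\qquad \mathrm{test}(az)=\begin{cases}z&\text{if }a\ne0,\\ \bot&\text{if }a=0.\end{cases}$$

**Lemma 5.** *From $F$ one can compute in polynomial time a word for the map*
$$e_F(x)=\begin{cases}x&\text{if }F(x)\text{ is true},\\ \bot&\text{otherwise.}\end{cases}$$

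*Proof.* We evaluate $F$ using the front of the string as a stack. Define
$$c_{X_i}=(\tau_i\cdots\tau_2)\;\mathrm{dup}\;(\tau_1\cdots\tau_{i-1}),$$
$$c_{\neg F}=\mathrm{not}\;c_F,\qquad c_{F\wedge G}=\mathrm{and}\;c_{F^{+1}}\,c_G.$$
Both bracketed products are empty when $i=1$.

The word $c_{X_i}$ moves the $i$th letter to the front, duplicates it, and moves one copy back. By induction, $c_F(x)=ax$ for a letter $a$ with truth value $F(x)$. The shift in $F^{+1}$ accounts for the letter that $c_G$ has prepended. Thus $e_F=\mathrm{test}\;c_F$.

If $F$ has size $N$, then $c_F$ has at most $N$ blocks, one per connective or variable occurrence. All indices stay at most $2N$, so each block has length $O(N^2)$. ∎

**Proof of the lower bounds in Theorem 1.** In either preorder, $f\le\mathbf 1$ always holds. So $f\equiv\mathbf 1$ is equivalent to $\mathbf 1\le f$, and it suffices to prove that this last problem is hard.

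*The $\mathcal L$-order.* If $F$ is a tautology, then $e_F=\mathbf 1$. Otherwise $e_F$ is undefined somewhere, and so is every $he_F$. Hence $\mathbf 1\le_{\mathcal L}e_F$ if and only if $F$ is a tautology.

*The $\mathcal R$-order.* Given the sentence
$$\forall X_{m+1},\dots,X_{m+r}\ \ \exists X_1,\dots,X_m:\ F,$$
put $f=\mathrm{pop}^m\,e_F$. For $u\in A^m$, $y\in A^r$ and $z\in A^\omega$,
$$f(uyz)=\begin{cases}yz&\text{if }F(uy)\text{ is true},\\ \bot&\text{otherwise.}\end{cases}$$
If the sentence is true, choose a witness $u_y\in A^m$ for each $y\in A^r$. The table $h(y)=u_y\,y$ satisfies $fh=\mathbf 1$.

If the sentence is false, some $y$ has no witness. Then no point of the image of $f$ begins with $y$, so $fh\neq\mathbf 1$ for all $h$.

Hence $\mathbf 1\le_{\mathcal R}f$ if and only if the sentence is true. This completes the proof of Theorem 1. ∎

## 4. Fixing one argument: proof of Theorem 2

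The "always yes" cases hold because $\mathbf 0\le f\le\mathbf 1$ in both preorders.

**Upper bounds.** For (i), (ii) and (iv), fix a word for $\alpha$ and apply Theorem 1.

For (iii), write $\alpha$ as a single table, of depth $d$. By (R) we must check that for each $u\in A^{3n}$ the equation $f(u)=\alpha(v)$ has a solution $v\in W$. If $f(u)=\bot$, it does. Otherwise a solution $v=ps$ with $p\in A^d$ satisfies $f(u)=\alpha(p)s$, so it is determined by $p$. There are at most $k^d$ candidates, a constant number, and they can be checked in polynomial time. Thus (iii) is in $\mathsf{coNP}$.

**Hardness of (i) and (ii).** Since $\alpha\neq\mathbf 0$, there are strings $p,q$ with $\alpha(pz)=qz$ for all $z\in A^\omega$.

For (i), insert $|q|$ unused universal variables directly after $X_m$, renumber, and construct $f$ as in Section 3. If the sentence is true, then $\alpha\le_{\mathcal R}\mathbf 1\le_{\mathcal R}f$. If the original sentence has no witness for $y$, then $qy0^\omega$ lies in the image of $\alpha$ but not in that of $f$. So $\alpha\not\le_{\mathcal R}f$.

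For (ii), take $f=e_{F^{+|p|}}$. If $F$ is a tautology, then $\alpha\le_{\mathcal L}\mathbf 1=f$. If $F(z)$ is false for some $z\in A^\omega$, then $f(pz)=\bot$ while $\alpha(pz)\ne\bot$. So $\alpha\not\le_{\mathcal L}f$.

**Hardness of (iii) and (iv).** We reduce from unsatisfiability. Take $f=e_{F^{+|u|}}$, where the string $u$ depends only on $\alpha$ and is chosen below. If $F$ is unsatisfiable, then $f=\mathbf 0$ lies below $\alpha$ in both preorders. If a finite string $y$ satisfies $F$, then
$$f(uyz)=uyz\qquad\text{for all }z\in A^\omega.\tag{$*$}$$
It remains to choose $u$ so that $(*)$ rules out $f\le\alpha$. Fix a bound $n$ for $\alpha$, and regard $\mathbf 1$ as the empty product.

For (iii), we have $\mathbf 1\not\le_{\mathcal R}\alpha$. So (R) gives $u\in A^{3n}$ with $u\notin\alpha(W)$. By Lemma 3(c), no point of the image of $\alpha$ begins with $u$. Thus $(*)$ implies $f\not\le_{\mathcal R}\alpha$.

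For (iv), we have $\mathbf 1\not\le_{\mathcal L}\alpha$. So (L) gives distinct $u,v\in W$ with $\alpha(u)=\alpha(v)$, and we may assume $u\ne\bot$. If $f=h\alpha$ and $(*)$ holds, then $f(vyz)=f(uyz)=uyz$ for all $z$. Since $f$ is a partial identity, $vyz=uyz$ for all $z$. By (C), $vy=uy$, so $v=u$, a contradiction. ∎

## 5. Remarks

**Agreement with the right-ideal definition.** Birget starts from maps $\varphi\colon PA^*\to A^*$, where $P$ is a finite prefix code and $\varphi(uw)=\varphi(u)w$. His elements are their maximal essential extensions $\max(\varphi)$, with product $\max(\varphi\circ\psi)$. An extension of $\varphi$ is *essential* if every string in its domain is a prefix of a string in $PA^*$. He also describes the equivalent action on $A^\omega$ [1, §1.2]. For completeness, we verify the equivalence.

Let $d$ bound the lengths of the strings in $P$. Restricting $\varphi$ to $A^d$ gives a table for the map $f(pz)=\varphi(p)z$ of $A^\omega$. Every table arises this way, and $\varphi\mapsto f$ respects composition. An extension of $\varphi$ is essential exactly when it adds no string of length at least $d$ to the domain. Now put
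$$\hat f=\{(u,v)\in A^*\times A^*: f(uz)=vz\text{ for all }z\in A^\omega\}.$$
By (C), $\hat f$ is a partial function. It is a right-ideal homomorphism that extends $\varphi$ and adds no string of length at least $d$, so it is an essential extension. Every essential extension induces the same $f$, and is therefore contained in $\hat f$. Hence $\max(\varphi)=\hat f$. So $f$ and $\max(\varphi)$ determine each other, and the two monoids are isomorphic.

**Why (L) compares strings of different lengths.** The $\mathsf{coNP}$ test in the proof of Theorem 6.7 of the arXiv version of [1] compares only inputs of one common length. That is not sufficient. For $k=2$, take the map
$$f(0z)=00z,\qquad f(1z)=0z,$$
which appears in [1, §3.2] for another purpose. It is total and injective on $A^N$ for every $N\ge1$, so a single-length test accepts $\mathbf 1\le_{\mathcal L}f$. But $f(0z)=f(10z)$, so $\mathbf 1\not\le_{\mathcal L}f$. The range of lengths in $W$ detects such collisions.

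**Circuits.** The companion results [1, Theorem 5.9(1) and Proposition 6.5] also follow from a single construction. Consider the Boolean circuit
$$(u,y,b)\longmapsto\bigl(y,\ b\wedge F(u,y)\bigr),$$
where $b$ is one bit. It is surjective exactly when $\forall y\,\exists u\,F(u,y)$ holds. If there are no variables $u$, it is injective exactly when $F$ is a tautology. The matching upper bounds are immediate from the definitions. So circuit surjectivity is $\Pi_2^{\mathsf P}$-complete and circuit injectivity is $\mathsf{coNP}$-complete.
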